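\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[english]{babel}

\newtheorem*{MainTheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bbZ{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\bbG{\mathbb{G}}
\def\one{\mathbf{1}}
\def\Hom{\mathrm{Hom}}
\def\Homi{\underline{\Hom}}
\def\map{\mathrm{map}}
\def\Spec{\mathrm{Spec}}
\def\eff{\mathrm{eff}}
\def\pr{\mathrm{pr}}
\def\perf{\mathrm{perf}}
\def\HZ{\mathrm{H}\bbZ}
\def\MGL{\mathrm{MGL}}
\def\Mod{\mathrm{Mod}}
\def\sA{\mathscr{A}}
\def\sB{\mathscr{B}}
\def\sQ{\mathscr{Q}}
\def\colim{\mathop{\mathrm{colim}}}

\begin{document}
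\title{A birational criterion for integral duality of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Over a perfect field of characteristic $p$, Ivorra \cite{Ivorra} has identified the integral motives of Levine and of Voevodsky on the subcategories generated by smooth projective schemes. We show that smooth projective schemes generate all of Voevodsky's effective geometric motives if and only if a statement about zero-cycles holds. That statement follows from a weak form of resolution of singularities in which variables may be added and degrees prime to $p$ are allowed. With no hypothesis at all, we prove integral duality up to a power of Frobenius. We do not prove integral duality itself unconditionally.
\end{abstract}

\section*{Introduction}

Levine's motives \cite{MixMotLev} are cohomological and Voevodsky's \cite{MixMotVoe} are homological, so the functor that compares them sends a smooth scheme to the dual of its Voevodsky motive. Duals are known to exist in the subcategory $DM_{gm}(F)^{\pr}$ generated by smooth projective schemes and Tate twists. For this reason, in characteristic $p$, the integral part of the comparison theorem of \cite{Ivorra} is an equivalence
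\begin{equation}\label{EqIvorra}
\mathcal{DM}(F)^{\pr}\xrightarrow{\ \Upsilon\ }DM_{gm}(F)^{\pr}
\end{equation}
between subcategories. The question left open is whether the right hand side is all of $DM_{gm}(F)$.

The answer is yes under resolution of singularities \cite[Corollary 3.5.5]{MixMotVoe}. Gabber's alterations give the same answer once $p$ is inverted, by work of Bondarko \cite{Bondarko}, Kelly \cite{Kelly} and, for motivic spectra, Riou \cite{Riou}. With integral coefficients, resolution is available in dimension at most three \cite{CP} and has been announced in large characteristic \cite{PS}. Recent work on invariants at the characteristic still has to single out the motives that can be built from smooth projective schemes \cite{ASS}.

The known proofs of generation are inductions on dimension. They need a smooth projective scheme of the \emph{same} dimension over the given variety. We remove this restriction, and the condition that results is necessary as well as sufficient.

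The paper has two parts. Part \ref{PartI} explains the method and states the results that we use. Part \ref{PartII} contains the proofs. Section \ref{SecBounded} establishes a bound that takes the place of the induction on dimension, section \ref{SecGen} deduces the criterion, and section \ref{SecFrob} treats duality up to Frobenius. The statement below gathers theorems \ref{ThmCrit} and \ref{ThmFrob} and corollaries \ref{CorGeom} and \ref{CorCons}.

\begin{MainTheorem}
Let $F$ be a perfect field of characteristic $p>0$.

\smallskip\noindent
{\upshape(I)} The following conditions are equivalent.
\begin{itemize}
\item[\upshape(a)] The integral category $DM^{\eff}_{gm}(F)$ is generated, as a thick subcategory, by the motives of smooth projective schemes.
\item[\upshape(b)] The same holds for the free $\MGL$-modules on smooth schemes.
\item[\upshape(c)] A birational sheaf with transfers that vanishes on all smooth projective schemes is zero.
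\item[\upshape(d)] For each smooth variety $U$ with function field $K$, there are an open subscheme $P'$ of a smooth projective scheme and a finite correspondence from $P'$ to $U$ such that the generic point lies in the image of the induced map of Suslin homology groups $H_0(P'_K)\to H_0(U_K)$.
\end{itemize}
They hold if for each variety $X$ some product $X\times\bbP^n$ has a smooth projective model. They imply that $DM_{gm}(F)$ is rigid and that $\Upsilon$ is an equivalence from $\mathcal{DM}(F)^{\pr}$ onto all of $DM_{gm}(F)$. For odd $p$ they also imply that every compact motivic spectrum over $F$ is dualizable.

\smallskip\noindent
{\upshape(II)} Without any hypothesis, for every smooth scheme $X$ the pull-back along a large enough power of Frobenius is a morphism of trace class on the compactly supported motivic spectrum of $X$.
\end{MainTheorem}

This falls short of a full integral comparison theorem in two ways. We do not prove that (a)--(d) hold. Even granting them, we do not show that Levine's category coincides with $\mathcal{DM}(F)^{\pr}$.

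\subsection*{Convention and notation}

The field $F$ is perfect of characteristic $p>0$. A variety is an integral quasi-projective $F$-scheme, and smooth schemes are quasi-projective over $F$. We write $SH(S)$ for the stable motivic homotopy category of $S$ and $DM(F)$ for Voevodsky's big category of motives. By cancellation \cite{Cancel}, $DM^{\eff}_{gm}(F)$ is a full subcategory of $DM(F)$. We abbreviate
$$N\{j\}=N(j)[2j],\qquad N^*=\Homi(N,\one).$$
A thick subcategory is closed under shifts, cones and direct summands. A localizing subcategory is also closed under arbitrary sums. Birational sheaves are reviewed in the appendix.

\part{}\label{PartI}

\section{The method}

Suppose that a smooth variety $U$ is a retract, in the sense of correspondences, of a dense open subscheme $P'$ of a smooth projective scheme $P$. The motives of $P'$ and $P$ differ by twisted motives of the strata of $P\setminus P'$. When $\dim P=\dim U$ these strata are smaller than $U$ and induction applies. When $P$ is larger they may be larger than $U$, and the process need not stop. Hyperplane sections do not repair this, since they can make the degree over $U$ divisible by $p$.

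We induct on a cohomological degree instead. Killing all maps from smooth projective schemes to the motive of a smooth scheme $X$ leaves an object $G$, which we want to be zero. The proof rests on two facts.
\begin{enumerate}
\item There is no nonzero map from the motive of a smooth scheme, twisted by $\{j\}$, to $G[n]$ when $n>\dim X$. The bound does not depend on the dimension of the source.
\item In the highest degree $n$ in which such maps exist, they form birational sheaves that vanish on smooth projective schemes.
\end{enumerate}
The first fact is a bound on weights in the sense of Bondarko and Kumallagov \cite{BK}. The birational sheaves in the second are those of Kahn and Sujatha \cite{KS}. The proof of the first fact passes through a singular compactification of $X$. We therefore work with modules over a ring spectrum, where the six operations are available, and return to Voevodsky's category at the end.

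\section{Overview of modules over $\HZ$ and $\MGL$}

Let $E$ be either the motivic cohomology spectrum $\HZ$ or the algebraic cobordism spectrum $\MGL$. Let $\Mod_E$ be the category of $E$-modules in $SH(F)$. For a smooth scheme $X$ the module $E(X)=E\otimes\Sigma^\infty X_+$ is compact. There are tensor functors
\begin{equation}\label{EqFunctors}
\Mod_{\MGL}\to\Mod_{\HZ}\to DM(F),\qquad \MGL(X)\mapsto\HZ(X)\mapsto M(X),
\end{equation}
which commute with cones and sums \cite{RO,CD}. We do not need the second one to be an equivalence.

\subsection*{Step 1: Gysin triangles}

Since $E$ is oriented, a smooth closed subscheme $Z$ of codimension $c$ in a smooth scheme $U$ gives a triangle $E(U\setminus Z)\to E(U)\to E(Z)\{c\}$, see \cite{DegGysin}. Over a perfect field every closed subset has a stratification by smooth schemes. Hence:
\begin{itemize}
\item[(G)] If $U'$ is a dense open subscheme of $U$, the cone of $E(U')\to E(U)$ is a finite iterated extension of modules $E(Z)\{c\}$ with $Z$ smooth, $\dim Z<\dim U$ and $c\geq1$.
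\end{itemize}
For $j\geq0$ the module $E(U)\{j\}$ is a direct summand of $E(U\times\bbP^j)$. If $P$ is smooth projective of pure dimension $d$, then $E(P)$ is dualizable with dual $E(P)\{-d\}$.

\subsection*{Step 2: Homotopy sheaves}

For an $E$-module $N$ and integers $n,j$ set
$$A^{n,j}(U,N)=\Hom_{\Mod_E}\big(E(U)\{j\},N[n]\big),$$
and let $\sA^{n,j}(N)$ be the associated Nisnevich sheaf. It is Morel's homotopy sheaf $\underline{\pi}_{j-n}(N)_{-j}$, so it depends only on the spectrum underlying $N$. Its contraction is
\begin{equation}\label{EqContr}
\sA^{n,j}(N)_{-1}=\sA^{n+1,j+1}(N),
\end{equation}
see \cite{Morel}. The Hopf map $\eta$ acts by zero on $E$-modules. By D\'eglise's theorem \cite{DegOrient}, the $\sA^{n,j}(N)$ are therefore homotopy invariant sheaves with transfers. The spectra $E$ and $\Sigma^\infty X_+$ are connective for the homotopy $t$-structure \cite{Morel,Hoyois}, and so is their product. Thus
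\begin{equation}\label{EqConn}
\sA^{n,j}(E(X))=0\qquad\text{for } n>j.
\end{equation}

\subsection*{Step 3: Singular schemes}

For an $F$-scheme $S$ of finite type, let $H^i(S,\bbZ(m))$ be the cohomology represented by the pull-back $\HZ_S$ of $\HZ$. The spectrum $\HZ$ is the zeroth slice of the sphere \cite{LevSlice}. Bachmann, Elmanto and Morrow have proved that this slice commutes with arbitrary base change \cite{BEM}. Hence $\HZ_S$ is a zeroth slice, and in particular
\begin{equation}\label{EqNeg}
H^i(S,\bbZ(m))=0\qquad\text{for } m<0 \text{ and all } i.
\end{equation}
This holds with integral coefficients however singular $S$ may be.

\subsection*{Step 4: The Hopkins--Morel isomorphism}

Let $a_r:\MGL\{r\}\to\MGL$, for $r\geq1$, be given by polynomial generators of the Lazard ring. Then
\begin{equation}\label{EqHM}
\MGL/(a_1,a_2,\ldots)\simeq\HZ.
\end{equation}
This is proved in \cite{Hoyois} away from $p$, and integrally by Bachmann and Hopkins \cite{BH}. We use it only for the statements about $\MGL$ and $SH(F)$. The equivalence of (a), (c) and (d) does not depend on it.

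\part{}\label{PartII}

\section{Bounded modules}\label{SecBounded}

\subsection{The highest degree}

\begin{definition}
An $E$-module $N$ is \emph{$m$-bounded} if $\sA^{n,j}(N)=0$ for all $n>m$ and all $j\geq0$.
\end{definition}

The $m$-bounded modules are closed under extensions, sums and sequential colimits. If $N$ is $m$-bounded, then $N[i]$ is $(m-i)$-bounded.

\begin{lemma}\label{LemTop}
Let $N$ be $m$-bounded, let $U$ be smooth and let $j\geq0$.
\begin{itemize}
\item[\upshape(i)] $A^{n,j}(U,N)=0$ for $n>m$.
\item[\upshape(ii)] If $U'\subset U$ is dense open, the restriction $A^{m,j}(U,N)\to A^{m,j}(U',N)$ is surjective.
\item[\upshape(iii)] The sheaf $\sA^{m,j}(N)$ is birational.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) for all $j\geq0$ at once, by induction on $\dim U$. Let $s\in A^{n,j}(U,N)$. The stalks of $\sA^{n,j}(N)$ at the generic points of $U$ are zero, so $s$ vanishes on a dense open subscheme $U'$. If $C$ is the cone of $E(U')\to E(U)$, then $s$ comes from $\Hom(C\{j\},N[n])$. By (G) this group is zero as soon as the groups $A^{n,j+c}(Z,N)$ are, and these vanish by induction. In dimension zero $U'=U$ and there is nothing more to prove.

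The cokernel of the map in (ii) embeds in $\Hom(C\{j\},N[m+1])$, which is zero by (G) and (i).

By (\ref{EqContr}) the contraction of $\sA^{m,j}(N)$ is $\sA^{m+1,j+1}(N)=0$. This gives (iii) by property (B2) of the appendix.
\end{proof}

\subsection{The bound for smooth schemes}

\begin{proposition}\label{PropBound}
Let $X$ be smooth of dimension at most $d$. Then $E(X)$ is $d$-bounded. If $X$ is also projective, then $E(X)$ is $0$-bounded.
\end{proposition}

\begin{proof}
We may assume that $X$ has pure dimension $d$. Put $m=0$ if $X$ is projective and $m=d$ otherwise. We prove the slightly stronger statement
\begin{equation}\label{EqStrong}
\sA^{n,j}(E(X))=0\qquad\text{for } n>m \text{ and all } j\in\bbZ.
\end{equation}

\medskip\noindent
(1) \emph{The case $E=\HZ$, with $X$ projective.} By duality
$$A^{n,j}(U,\HZ(X))=H^{2(d-j)+n}\big(U\times X,\bbZ(d-j)\big).$$
The motivic cohomology of a smooth scheme vanishes in degrees above twice the weight, so this group is zero for $n>0$.

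\medskip\noindent
(2) \emph{The case $E=\HZ$, with $X$ arbitrary.} Choose a projective compactification $\overline X$, with boundary $\partial$. No regularity is required of either. Write $a$ for the structure maps. Purity gives $\HZ(X)\simeq(a_!\HZ_X)\{d\}$, and localization gives a triangle
$$a_!\HZ_X\to a_*\HZ_{\overline X}\to a_*\HZ_{\partial},$$
see \cite[\S2.4]{CD}. By smooth base change we obtain an exact sequence
$$H^{i-1}\big(U\times\partial,\bbZ(d-j)\big)\to A^{n,j}(U,\HZ(X))\to H^{i}\big(U\times\overline X,\bbZ(d-j)\big),$$
where $i=2(d-j)+n$. If $j>d$, the outer terms vanish by (\ref{EqNeg}). If $j\leq d$ and $n>d$, then $n>j$ and (\ref{EqConn}) applies. This proves (\ref{EqStrong}).

\medskip\noindent
(3) \emph{The case $E=\MGL$.} Let $N_0=\MGL(X)$, and let $N_r$ be the cone of $a_r:N_{r-1}\{r\}\to N_{r-1}$. By (\ref{EqHM}) the colimit of the $N_r$ is $\HZ(X)$. We show by induction on $i$ that
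$$\sA^{n,n+i}(N_r)=0\qquad\text{for all } n>m \text{ and all } r\geq0.$$
For $i<0$ this holds because the $N_r$ are connective. For the induction step, use the exact sequences
$$\sA^{n,n+i-r}(N_{r-1})\to\sA^{n,n+i}(N_{r-1})\to\sA^{n,n+i}(N_r),\qquad r\geq1.$$
The left hand terms vanish by the induction hypothesis. So each $\sA^{n,n+i}(N_r)$ embeds in the colimit $\sA^{n,n+i}(\HZ(X))$, which is zero by (1) and (2). The case $r=0$ is (\ref{EqStrong}).
\end{proof}

\subsection{Removing the projective part}

Let $\mathcal P_E$ be the localizing subcategory of $\Mod_E$ generated by the modules $E(P)$ with $P$ smooth projective.

\begin{proposition}\label{PropLoc}
Let $X$ be smooth of dimension at most $d$. There is a triangle
$$Q\to E(X)\to G$$
in which $Q$ belongs to $\mathcal P_E$, the module $G$ is $d$-bounded, and $A^{n,j}(P,G)=0$ for all smooth projective $P$, all $n$ and all $j\geq0$.
\end{proposition}

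\begin{proof}
Start with $G_0=E(X)$, which is $d$-bounded by proposition \ref{PropBound}. Given a $d$-bounded module $G_r$, let $G_{r+1}$ be the cone of
$$\bigoplus E(P)[-n]\to G_r.$$
Here $P$ runs through representatives of the smooth projective schemes, $n$ runs through $\bbZ$, and there is one summand for each nonzero map $E(P)[-n]\to G_r$.

By lemma \ref{LemTop}(i), only integers $n\leq d$ occur. Now $G_{r+1}$ is an extension of a sum of modules $E(P)[1-n]$ by $G_r$. By proposition \ref{PropBound} such a module is $(n-1)$-bounded, whatever the dimension of $P$. Hence $G_{r+1}$ is $d$-bounded.

The colimit $G$ of the $G_r$ is thus $d$-bounded, and the fibre $Q$ of $E(X)\to G$ lies in $\mathcal P_E$. As $E(P)$ is compact, a map $E(P)[-n]\to G$ factors through some $G_r$, and it becomes zero in $G_{r+1}$. So $A^{n,0}(P,G)=0$. Applying this to $P\times\bbP^j$ gives the vanishing for all $j\geq0$.
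\end{proof}

\section{Generation by smooth projective schemes}\label{SecGen}

\subsection{The criterion}

\begin{proposition}\label{PropGen}
Assume condition {\upshape(c)} of the Main Result. Then for every smooth $X$ the module $E(X)$ lies in the thick subcategory generated by the $E(P)$ with $P$ smooth projective.
\end{proposition}

\begin{proof}
Let $G$ be as in proposition \ref{PropLoc}. We claim that if $G$ is $m$-bounded, then it is $(m-1)$-bounded.

Fix $j\geq0$ and put $\sB=\sA^{m,j}(G)$. This sheaf is birational by lemma \ref{LemTop}(iii). Let $P$ be a smooth projective variety. Since $A^{m,j}(P,G)=0$, lemma \ref{LemTop}(ii) gives $A^{m,j}(P',G)=0$ for every dense open $P'\subset P$. So the stalk of $\sB$ at the generic point of $P$ is zero, and by birationality $\sB(P)=0$. Condition (c) now gives $\sB=0$, which proves the claim.

Since $G$ is $d$-bounded, it is $m$-bounded for every $m$. By lemma \ref{LemTop}(i) we get $\Hom(E(U),G[n])=0$ for all smooth $U$ and all $n$. But $G$ lies in the localizing subcategory generated by the $E(U)$. Hence $G=0$ and $E(X)\in\mathcal P_E$.

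Finally, a compact object of the localizing subcategory generated by a set of compact objects lies in the thick subcategory that they generate \cite[Lemma 2.2]{Neeman}.
\end{proof}

\begin{theorem}\label{ThmCrit}
Conditions {\upshape(a)}, {\upshape(b)}, {\upshape(c)} and {\upshape(d)} of the Main Result are equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{PropGen} for $E=\MGL$ shows that (c) implies (b). The functors (\ref{EqFunctors}) show that (b) implies (a). With $E=\HZ$ the same argument leads from (c) to (a) without using (\ref{EqHM}).

\medskip\noindent
\emph{{\upshape(a)} implies {\upshape(c)}.} Let $\sB$ be a birational sheaf with transfers that vanishes on smooth projective schemes. By (B1) it is an effective motivic complex, and for smooth projective $P$ we have
$$\Hom(M(P),\sB[i])=H^i_{\mathrm{Nis}}(P,\sB)=0\qquad\text{for all } i.$$
By (a) it follows that $\sB(U)=\Hom(M(U),\sB)=0$ for every smooth $U$.

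\medskip\noindent
\emph{{\upshape(a)} implies {\upshape(d)}.} Consider all finite correspondences $P'\to U$ with $P'$ open in a smooth projective scheme. Let $\sQ$ be the quotient of the sheaf $h_0(U)$ by the sum of the images of the induced maps $h_0(P')\to h_0(U)$.

If $P$ is a smooth projective variety, every element of $h_0(U)(F(P))$ is represented by such a correspondence. Hence $\sQ(F(P))=0$. By (B3) we also have
$$\sQ_{-j}(F(P))\subset\sQ\big(F(P\times\bbP^j)\big)=0\qquad\text{for all } j\geq0.$$

By (a), $M(U)$ lies in the thick subcategory generated by the motives of finitely many smooth projective varieties, say of dimension at most $e$. By duality for these varieties, and vanishing of motivic cohomology in negative weights, $\Hom(M(T)(j)[j],M(U))=0$ for all smooth $T$ and all $j>e$. Thus $h_0(U)_{-j}=0$ for $j>e$. As contraction is exact, $\sQ_{-j}=0$ for $j>e$.

Suppose that $\sQ_{-j-1}=0$ for some $j\geq0$. Then $\sQ_{-j}$ is birational by (B2), and it vanishes on smooth projective schemes. It is therefore zero by (c), which we have already deduced from (a). Descending induction gives $\sQ=0$.

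So the class of the generic point in $h_0(U)(K)=H_0(U_K)$ is a finite sum of classes coming from groups $H_0(P'_K)$. Taking the disjoint union of these $P'$ proves (d).

\medskip\noindent
\emph{{\upshape(d)} implies {\upshape(c)}.} Let $\sB$ be as in (c), and let $s\in\sB(U)$ with $U$ a smooth variety. The section $s$ defines a map $h_0(U)\to\sB$ which sends the generic point to $s|_K$. Take $P'\subset P$ as in (d). After discarding components of $P$ we may assume that $P'$ is dense. The composite $h_0(P')\to h_0(U)\to\sB$ is an element of $\sB(P')=\sB(P)=0$. Hence $s|_K=0$, and so $s=0$.
\end{proof}

\begin{corollary}\label{CorGeom}
Suppose that for every variety $X$ there is a dominant morphism $P'\to X$ such that
\begin{itemize}
\item $P'$ is open in a smooth projective variety, of any dimension, and
\item the generic fibre has a closed point of degree prime to $p$.
\end{itemize}
Then {\upshape(a)--(d)} hold. In particular they hold if for every $X$ some product $X\times\bbP^n$ is birational to a smooth projective variety.
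\end{corollary}

\begin{proof}
Let $\sB$ be as in (c), and let $s\in\sB(U)$ with $U$ a smooth variety. Let $P'\to U$ be dominant, with $P'$ open in a smooth projective variety, and let $r$ be the degree of a closed point of the generic fibre. This point spreads out to a finite correspondence $U'\to P'$ from a dense open $U'\subset U$. Its composite with $P'\to U$ is $r$ times the inclusion. Since $\sB(P')=0$ and $\sB(U)=\sB(U')$, we get $rs=0$.

By hypothesis $r$ can be chosen prime to $p$. For every prime $\ell\neq p$ it can be chosen prime to $\ell$: by Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO}, a projective compactification of $U$ has a smooth projective alteration of degree prime to $\ell$. The annihilator of $s$ is thus contained in no prime ideal of $\bbZ$, and $s=0$.

For the last assertion, take for $P'$ a common dense open subscheme of $X\times\bbP^n$ and its smooth projective model. The generic fibre is a dense open subscheme of a projective space, which has a closed point of degree prime to $p$.
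\end{proof}

\subsection{Consequences for duality}

The next statement is unconditional. Its last step is the Hurewicz argument used by Bachmann \cite{Bachmann}.

\begin{proposition}\label{PropSH}
Assume that $p$ is odd and let $X$ be smooth. If $\MGL(X)$ is dualizable in $\Mod_{\MGL}$, then $\Sigma^\infty X_+$ is dualizable in $SH(F)$.
\end{proposition}

\begin{proof}
Put $W=\Sigma^\infty X_+$ and let $C$ be the cone of $W^*\otimes W\to\Homi(W,W)$. We have to show that $C=0$.

The functor $\Homi(W,-)$ commutes with colimits and with tensoring by motivic spheres. The spectrum $\MGL$ is cellular \cite{DI}, so $\Homi(W,-)$ commutes with $-\otimes\MGL$. Hence $C\otimes\MGL$ is the corresponding cone for $\MGL(X)$, and it vanishes. In the same way $C[1/p]=0$, because $W$ becomes dualizable once $p$ is inverted \cite{Riou}.

For any extension $L$ of $F$, the scheme $X_L$ has Nisnevich cohomological dimension at most $\dim X$. Homotopy sheaves are detected on function fields, so $\Homi(W,-)$ lowers connectivity by at most $\dim X$. Thus $C$ is bounded below for the homotopy $t$-structure.

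Suppose that $C\neq0$, and let $\pi$ be its lowest nonzero homotopy module. The zeroth homotopy module of $\MGL$ is that of the sphere modulo $\eta$ \cite[\S3]{Hoyois}. The homotopy module of $C\otimes\MGL$ in the degree of $\pi$ is therefore $\pi/\eta$, and so $\pi/\eta=0$.

Since $-1$ is a sum of two squares in $\mathbb F_p$, the form $\langle1,1,1,1\rangle$ is hyperbolic, and $4\eta=0$. The sections of $\pi$ are $p$-power torsion and $p$ is odd, so $\eta$ acts by zero on $\pi$. Then $\pi=\pi/\eta=0$, a contradiction.
\end{proof}

\begin{corollary}\label{CorCons}
Assume the equivalent conditions {\upshape(a)--(d)}. Then $DM_{gm}(F)$ is rigid, and there is an integral triangulated tensor equivalence
$$\mathcal{DM}(F)^{\pr}\xrightarrow{\ \Upsilon\ }DM_{gm}(F).$$
If $p$ is odd, every compact object of $SH(F)$ is dualizable.
\end{corollary}

\begin{proof}
By (a) we have $DM_{gm}(F)=DM_{gm}(F)^{\pr}$. This category is rigid, because dualizable objects form a thick subcategory stable under twists. The equivalence is (\ref{EqIvorra}).

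By (b) every $\MGL(X)$ is dualizable, so proposition \ref{PropSH} applies to every smooth $X$. The twists of the spectra $\Sigma^\infty X_+$ generate the compact objects of $SH(F)$ as a thick subcategory.
\end{proof}

\section{Duality up to Frobenius}\label{SecFrob}

Nothing in this section depends on (a)--(d). A morphism $W\to N$ in a closed tensor category is \emph{of trace class} if it lies in the image of
$$\Hom(\one,W^*\otimes N)\to\Hom(W,N).$$
Such morphisms form a two-sided ideal and are preserved by tensor functors. An object is dualizable exactly when its identity is of trace class.

For an $F$-scheme $Z$, let $Z_m$ be the scheme $Z$ with structure map precomposed with the $m$-th power of absolute Frobenius. Frobenius is then an $F$-morphism $Z_m\to Z$, and $Z_{\perf}=\lim_mZ_m$. Since $F$ is perfect, $Z\mapsto Z_m$ is base change along an automorphism of $F$, and $Z_m\to Z$ is finite when $Z$ is of finite type.

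For $a:Z\to\Spec(F)$ separated of finite type, the compactly supported motivic spectrum is $h_c(Z)=a_!\one_Z$. It is contravariant for proper maps. If $Z$ is smooth of pure dimension $d$, it is compact, and its image in $DM(F)$ is $M(Z)\{-d\}$.

We use two further results.
\begin{itemize}
\item[(V1)] A cdh sheaf of spectra on quasi-compact quasi-separated $F$-schemes is called \emph{finitary} if it sends cofiltered limits with affine transition maps to colimits. A finitary cdh sheaf that vanishes on henselian valuation rings vanishes on all schemes of finite type \cite[\S2.4]{EHIK}.
\item[(V2)] A perfect valuation ring containing $F$ is a filtered colimit of smooth $F$-algebras. This follows from Temkin's inseparable local uniformization \cite{Temkin}, see \cite[Theorem 3.4.5]{EHIK}.
\end{itemize}
The idea of combining them comes from \cite[\S3.4]{EHIK}.

\begin{theorem}\label{ThmFrob}
Let $X$ be smooth. For all large $m$, the pull-back $h_c(X)\to h_c(X_m)$ is of trace class in $SH(F)$. Its image in $DM(F)$ is therefore of trace class too.
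\end{theorem}

\begin{proof}
Put $W=h_c(X)$. For a quasi-compact quasi-separated scheme $a:Z\to\Spec(F)$, let $\Phi(Z)$ be the cofibre of the natural map of mapping spectra
$$\map_{SH(Z)}\big(\one,a^*(W^*)\big)\to\map_{SH(Z)}\big(a^*W,\one\big).$$
Both sides satisfy cdh descent \cite{Cisinski}. Both are finitary, by continuity of $SH$ and compactness of $\one$ and $W$ \cite[Appendix C]{HoyoisTrace}. If $a$ is smooth, then $a^*$ commutes with internal Hom, and $\Phi(Z)=0$.

Now put $\Phi'(Z)=\Phi(Z_{\perf})=\colim_m\Phi(Z_m)$. The functors $Z\mapsto Z_m$ preserve Nisnevich squares and abstract blow-up squares, so $\Phi'$ is again a finitary cdh sheaf. The perfection of a valuation ring is a perfect valuation ring, so $\Phi'$ vanishes on valuation rings by (V2). By (V1),
\begin{equation}\label{EqPerf}
\colim_m\Phi(Z_m)=0\qquad\text{for } Z \text{ of finite type.}
\end{equation}

For $N\in SH(F)$, let $\Psi(N)$ be the cofibre of
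$$\map(\one,W^*\otimes N)\to\map(W,N).$$
This is an exact functor of $N$. If $Z$ is proper, the projection formula and adjunction identify $\Psi(h_c(Z))$ with $\Phi(Z)$, naturally in $Z$.

Choose a projective compactification $\overline X$ of $X$, with boundary $\partial$. Then $h_c(X_m)$ is the fibre of $h_c(\overline X_m)\to h_c(\partial_m)$, compatibly with pull-back along Frobenius. Applying (\ref{EqPerf}) to $\overline X$ and $\partial$ gives
$$\colim_m\Psi(h_c(X_m))=0.$$
So the class of the identity of $W$ in $\pi_0\Psi(h_c(X))$ dies in $\pi_0\Psi(h_c(X_m))$ for all large $m$. Its image there is the class of the pull-back $W\to h_c(X_m)$. This morphism therefore comes from $\Hom(\one,W^*\otimes h_c(X_m))$.
\end{proof}

\begin{remark}
The map $h_c(X)\to h_c(X_m)$ becomes invertible once $p$ is inverted \cite{EK}. Theorem \ref{ThmFrob} is thus an integral refinement of the dualizability theorem of \cite{Riou}, and its proof does not use Gabber's alterations. Integral duality is the assertion that one can take $m=0$, which we leave open.
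\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}

\subsection{Birational sheaves with transfers}

Homotopy invariant Nisnevich sheaves with transfers form an abelian category \cite[\S3.1]{MixMotVoe}. For a smooth scheme $U$, let $h_0(U)$ be the zeroth homology sheaf of $M(U)$. Maps from $h_0(U)$ to such a sheaf $\mathscr F$ correspond to elements of $\mathscr F(U)$. The stalk of $h_0(U)$ at a function field $K$ is the Suslin homology group $H_0(U_K)$, a quotient of the group of zero-cycles on $U_K$.

The contraction $\mathscr F_{-1}$ is the sheaf sending $U$ to the cokernel of $\mathscr F(U)\to\mathscr F(U\times\bbG_m)$, and $\mathscr F_{-j}$ is its $j$-th iterate. A sheaf with transfers is \emph{birational} if it sends dense open immersions to isomorphisms. We have used the following properties.
\begin{itemize}
\item[(B1)] A birational sheaf with transfers is homotopy invariant and has no higher Nisnevich cohomology on smooth schemes \cite[\S2]{KS}.
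\item[(B2)] A homotopy invariant sheaf with transfers $\mathscr F$ is birational if and only if $\mathscr F_{-1}=0$ \cite[\S2]{KS}.
\item[(B3)] A homotopy invariant sheaf with transfers injects into its generic stalks, so $\mathscr F_{-j}(K)$ embeds in $\mathscr F(K(t_1,\ldots,t_j))$. Contraction is exact, and $h_0(U)_{-j}$ is the sheaf associated with $T\mapsto\Hom(M(T)(j)[j],M(U))$. See \cite{MixMotVoe,DegMod}.
\end{itemize}

\end{document}
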